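\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\allone}{{\mathbf 1}}
\newcommand{\abs}[1]{|#1|}

\begin{document}
\title[]{The $p$-ranks of graphs of Paley type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a conference graph or doubly regular tournament on $q=p^n$ vertices, the
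$p$-rank of the Laplacian gives the number of generators of the Sylow
$p$-subgroup of the critical group. We determine the asymptotic range of this
rank for every odd prime $p$. As $n$ grows, the limit points of
$\log(\mathrm{rank})/\log q$ form exactly the interval $[\frac12,1]$. For Cayley
graphs on elementary abelian groups they form exactly the interval
$[\frac12,\gamma_p]$, where $\gamma_p<1$ is an explicit constant of
Croot--Lev--Pach type. Consequently, for almost all $n$ there are at least
$q^{1/2-\epsilon}$ different critical groups among these cospectral graphs. In
characteristic $2$, the same method shows that the largest rank of a bent
function in $n$ variables is $2^{(\gamma_2+o(1))n}$, where $\gamma_2=0.811\ldots$.
\end{abstract}

\maketitle

\section{Introduction}
Let $q=p^n$ be a power of an odd prime. By a {\it graph of Paley type} on $q$
vertices we mean a strongly regular graph with parameters
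$(q,\frac{q-1}{2},\frac{q-5}{4},\frac{q-1}{4})$ if $q\equiv1\pmod4$, and a doubly
regular tournament if $q\equiv3\pmod 4$. If $A$ is its adjacency matrix, then
$L=\frac{q-1}{2}I-A$ is its {\it Laplacian}, and the torsion subgroup of
$\Z^q/L\Z^q$ is its {\it critical group}. For a given $q$ these graphs all have
the same spectrum, so their critical groups have the same order. The first
invariant which can tell them apart is the {\it $p$-rank}, the rank of $L$ over
$\F_p$.

This rank has been computed for several families. Brouwer and van Eijl \cite{BvE}
found it to be $(\frac{p+1}{2})^n$ for the Paley graph, and
Weng--Qiu--Wang--Xiang \cite{WQWX} found it to be
$2(3^t-1)(\frac{p+1}{4})^{2t}$ for the Peisert graph on $p^{2t}$ vertices. The
full critical groups were then determined by Chandler--Sin--Xiang \cite{CSX} for
the Paley graphs and by Sin \cite{Sin} for the Peisert graphs. Peeters
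\cite{Peeters} showed that certain strongly regular graphs are characterized by
having the least possible $p$-rank for their parameters. In characteristic $2$,
Abiad--Haemers \cite{AH} and Abiad--Butler--Haemers \cite{ABH} studied which
$2$-ranks occur for the graphs coming from Hadamard matrices of order $4^m$, and
Weng--Feng--Qiu \cite{WFQ} gave bounds for the ranks of bent functions.

The purpose of this paper is to find the range of the $p$-rank over all graphs of
Paley type. Call $\log(\rank_pL)/\log q$ the {\it exponent} of the graph. We show
that, for fixed $p$ and $n\to\infty$, the limit points of the exponents are
precisely the numbers in $[\frac12,1]$. If only Cayley graphs on elementary
abelian groups are allowed, that is, Paley type partial difference sets and skew
Hadamard difference sets, then the limit points are precisely the numbers in
$[\frac12,\gamma_p]$, where
\begin{equation}\label{gamma}
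p^{\gamma_p}=\min_{0<u\leq1}\frac{1+u+\cdots+u^{p-1}}{u^{(p-1)/4}}.
\end{equation}
The exponents of the Paley and Peisert graphs tend to $1$ as $p$ grows, so these
graphs are in general far from having the smallest rank. The Peisert graphs in
characteristic $3$ have limiting exponent $\frac12$. We know of no earlier family
with this property for any $p\geq5$, and of none approaching either upper end
point.

The bounds themselves follow from familiar arguments. The work lies in showing
that they are attained. Our graphs are assembled by a product construction which
goes back to Turyn \cite{Turyn}, and two further ingredients control the rank.
To make it small, we construct polynomials of very low degree over $\F_p$ which
take only the values $\pm1$ and are almost exactly balanced. To make it large, we
use a tree of spreads, placed in general position by an averaging argument in
irreducible modules. In the last section the second ingredient is applied in
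characteristic $2$, where it determines the growth rate of the largest rank of a
bent function.

\section{Definitions and notation}
\subsection{Matrices of Paley type}
We write $I$ and $J$ for identity and all-one matrices, and $\rank_p$ for the rank
of an integer matrix over $\F_p$. A matrix $S$ of order $q$ is {\it of Paley type}
if its diagonal entries are $0$, its other entries are $\pm1$, and
\begin{equation*}
S^\top=(-1)^{(q-1)/2}S,\qquad SS^\top=qI-J.
\end{equation*}
These equations imply $SJ=JS=0$. The adjacency matrices of the graphs of Paley
type are exactly the matrices $A=\frac12(J-I+S)$. A matrix indexed by an
elementary abelian $p$-group is called a {\it Cayley matrix} if its $(x,y)$-entry
depends only on $x-y$.

\subsection{The critical group and the $p$-rank}
The Laplacian is $L=\frac12(qI-J-S)$, and it has rank $q-1$ over the rationals.
Modulo $p$ we have $-2L\equiv S+J\equiv S(I-S^\top)$, and $S$ is nilpotent because
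$S^3=\pm qS$. Hence $\rank_pL=\rank_pS$, and the Sylow $p$-subgroup of the
critical group is a direct sum of exactly $q-1-\rank_pS$ nontrivial cyclic groups.

\subsection{The group algebra}\label{algebra}
In this subsection $p$ is any prime. Let $G$ be elementary abelian of order $p^a$,
with generators $e_1,\ldots,e_a$, and put $\xi_l=e_l-1$ in the group ring. The
monomials $\xi^\alpha=\prod_l\xi_l^{\alpha_l}$, for
$\alpha\in\{0,\ldots,p-1\}^a$, form a basis of $\Z G$. We put
$\abs\alpha=\sum_l\alpha_l$ and $\omega=(p-1,\ldots,p-1)$. In $\F_pG$ we have
$\xi_l^p=0$, the element $\xi^\omega$ is the sum of all elements of $G$, and the
power $\m^j$ of the augmentation ideal is spanned by the $\xi^\alpha$ with
$\abs\alpha\geq j$. Let $d(a,j)=\dim\m^j/\m^{j+1}$.

We shall use two standard facts about representations.
\begin{itemize}
\item For $0\leq j\leq a(p-1)$, the truncated symmetric power $\m^j/\m^{j+1}$ is an
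absolutely irreducible module for $\GL(a,p)$. (See \cite{BS}.)
\item If $\abs G\geq5$, the space $\m/\F_p\allone$ of vectors with sum zero, modulo
constant vectors, is an absolutely irreducible module for the symmetric group
$\Sym(G)$. (See \cite{James}.)
\end{itemize}

The minimum in (\ref{gamma}) is attained at a point $u_0<1$, so $\gamma_p<1$. For
odd $p$, the arithmetic--geometric mean inequality, applied to the first
$\frac{p+1}{2}$ terms of the numerator, gives
$p^{\gamma_p}\geq\frac{p+1}{2}>\sqrt p$. Also
$\gamma_2=2-\frac34\log_23=0.811\ldots$. Thus $\gamma_p>\frac12$ in all cases.

\begin{lemma}\label{count}
\begin{enumerate}
\item[(i)] $\sum_{j\leq a(p-1)/4}d(a,j)\leq p^{\gamma_pa}$.
\item[(ii)] Let $a\to\infty$. If $j=\frac{a(p-1)}{4}+O(1)$, then
$d(a,j)\geq p^{(\gamma_p-o(1))a}$. If $j=\frac{a(p-1)}{2}+O(1)$, then
$d(a,j)\geq p^{(1-o(1))a}$.
\end{enumerate}
\end{lemma}
\begin{proof}
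Part (i) follows from $\sum_jd(a,j)u_0^j=(1+u_0+\cdots+u_0^{p-1})^a$. For (ii), let
$\pi_0,\ldots,\pi_{p-1}$ be the probability distribution with $\pi_i$ proportional
to $u_0^i$. Since $u_0$ is a critical point, its mean is $\frac{p-1}{4}$ and its
entropy is $\gamma_p\log p$. Choose integers $a_i=a\pi_i+O(1)$ with $\sum a_i=a$
and $\sum ia_i=j$. Then $d(a,j)\geq a!/\prod a_i!$, and Stirling's formula gives
the first estimate. The second is obtained in the same way from the uniform
distribution.
\end{proof}

\section{The range of the $p$-rank}
Until the last section $p$ is odd, unless we say otherwise. We begin with the
bounds. The lower one is Gerzon's bound for equiangular lines, in its form for
finite fields (cf.\ \cite{GIJM}). Part (ii) combines a degree estimate, like that
of Hou \cite{Hou} for bent functions, with the rank argument of Croot--Lev--Pach
\cite{CLP} and Ellenberg--Gijswijt \cite{EG}.

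\begin{theorem}\label{bounds}
Let $S$ be a matrix of Paley type of order $q=p^n$.
\begin{enumerate}
\item[(i)] $\sqrt{2q}-1<\rank_pS\leq\frac{q+1}{2}$.
\item[(ii)] If $S$ is a Cayley matrix, then $\rank_pS\leq2q^{\gamma_p}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\rho=\rank_pS$. The entrywise square of $S$ is $J-I$, which is invertible
modulo $p$. Its rows lie in the span of the entrywise products of pairs of vectors
from a basis of the row space of $S$, so $\binom{\rho+1}{2}\geq q$. Since
$S^2\equiv\pm J$ has rank $1$, Sylvester's inequality gives $2\rho-q\leq1$. This
proves (i).

In (ii), $S$ is the matrix of multiplication by an element
$f=\sum c_\alpha\xi^\alpha$ of $\Z G$. Let $\zeta$ be a primitive $p$-th root of
unity, let $\pi=\zeta-1$, and put $d=n(p-1)/2$. For $z\in\F_p^n$ let $\psi_z$ be
the character with $\psi_z(e_l)=\zeta^{z_l}$. Each $\psi_z(f)$ is an eigenvalue of
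$S$, so it is either $0$ or a square root of $\pm q$. In both cases it is divisible
by $\pi^d$. Let $w$ be the least of the numbers $\abs\alpha+v_\pi(c_\alpha)$. As
$\psi_z(\xi_l)\equiv z_l\pi\pmod{\pi^2}$, we have
\begin{equation*}
\pi^{-w}\psi_z(f)\equiv\sum_\alpha(c_\alpha\pi^{\abs\alpha-w})z^\alpha\pmod\pi.
\end{equation*}
The right side is a nonzero polynomial over $\F_p$, of degree less than $p$ in each
variable, so it is nonzero for some $z$. Therefore $w\geq d$, and the image of $f$
in $\F_pG$ lies in $\m^d$. With $e=\lfloor d/2\rfloor+1$ we obtain
\begin{equation}\label{clp}
\dim f\F_pG\leq\dim\F_pG/\m^e+\dim\m^{d+e}\leq2\sum_{j\leq d/2}d(n,j)\leq2q^{\gamma_p},
\end{equation}
using the symmetry $d(n,j)=d(n,2d-j)$ and Lemma~\ref{count}(i).
\end{proof}

Our main theorem says that the whole range allowed by these bounds is filled.

\begin{theorem}\label{main}
Given an odd prime $p$ and $\epsilon>0$, there is an integer $N$ such that the
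following statements hold whenever $q=p^{ab}$ with $a,b\geq N$.
\begin{enumerate}
\item[(i)] For every real number $R$ with $0\leq R\leq q^{1-\epsilon}$ there is a
matrix $S$ of Paley type of order $q$ with
$\abs{\rank_pS-R}\leq q^{1/2+\epsilon}$.
\item[(ii)] If $R\leq q^{\gamma_p-\epsilon}$, then $S$ can be chosen to be a Cayley
matrix.
\end{enumerate}
\end{theorem}

If $n$ is not a product of two integers that are both at least $N$, then either
$n<N^3$ or $n$ is a prime times an integer less than $N$. So the theorem applies to
a set of exponents $n$ of density one. When $q$ is a square we can be more precise
about the lower end, with no further condition on $n$.

\begin{theorem}\label{square}
There is a constant $c_p$ such that, for every even $n$, some Cayley matrix $S$ of
Paley type of order $q=p^n$ satisfies
\begin{equation*}
\rank_pS\leq\sqrt q\,\exp(c_p\sqrt n\log n).
\end{equation*}
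Its graph has vertex set $\F_{\sqrt q}^2$, and its connection set is a union of
lines through the origin, with the origin removed.
\end{theorem}

The graphs of Theorem~\ref{square} are thus Peisert-type graphs in the sense of
\cite{AGLY}, as are the Paley graphs of square order. We record some consequences
before turning to the proofs. The first is immediate from Theorems~\ref{bounds} and
\ref{main}.

\begin{corollary}\label{exponents}
Fix an odd prime $p$. As $n\to\infty$, the set of limit points of the exponents of
graphs of Paley type on $p^n$ vertices is $[\frac12,1]$. For Cayley graphs on
elementary abelian groups it is $[\frac12,\gamma_p]$. Both statements remain true
if $n$ is restricted to even values, or to odd values.\qed
\end{corollary}

\begin{corollary}
Let $\epsilon>0$ and let $q=p^{ab}$ with $a$ and $b$ sufficiently large. Then the
graphs of Paley type on $q$ vertices have at least $q^{1/2-\epsilon}$ pairwise
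nonisomorphic critical groups. The Cayley graphs among them have at least
$q^{\gamma_p-1/2-\epsilon}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{main} with $\epsilon/3$ in place of $\epsilon$, and with $R$
running through the multiples of $3q^{1/2+\epsilon/3}$. The resulting ranks are
distinct, and the critical group determines the rank.
\end{proof}

\begin{example}
The table shows where the limiting exponents of the classical graphs lie in the
interval $[\frac12,\gamma_p]$.
\begin{center}
\begin{tabular}{c|ccc}
$p$&Peisert&Paley&$\gamma_p$\\\hline
$3$&$0.500$&$0.631$&$0.820$\\
$5$&--&$0.683$&$0.835$\\
$7$&$0.638$&$0.712$&$0.846$
\end{tabular}
\end{center}
\end{example}

\section{A product construction}
Let $Q=p^a$, $F=\F_Q$ and $\sigma=(-1)^{(Q-1)/2}$. In tensor products, $I$ and $J$
have order $Q$.

\begin{definition}
A {\it block of length $j$} is a matrix $X$, indexed by $F^j$, whose
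$(x,y)$-entry is $\pm1$ if $x_i\neq y_i$ for all $i$ and is $0$ otherwise, and
which satisfies
\begin{equation*}
X^\top=\sigma^jX,\qquad XX^\top=(QI-J)^{\otimes j}.
\end{equation*}
\end{definition}

The blocks of length $0$ are the scalars $\pm1$. The Paley matrix
$C=(\chi(x-y))$, where $\chi$ is the quadratic character of $F$, is a block of
length $1$. Negatives and tensor products of blocks are blocks.

Let $b\geq3$. A {\it tiling} $\tau$ is a partition of $\Z/b\Z$ into {\it singles}
$\{i\}$ and {\it dominoes} $\{i,i+1\}$. For each $\tau$ choose a block $X_\tau$
whose length is the number of singles. If $b$ is even there are two tilings without
singles, and for these we require the scalars $X_\tau$ to have opposite signs. Let
$M_\tau$ be the matrix indexed by $F^b$ which is the tensor product of $X_\tau$,
placed in the single coordinates, and of $I\otimes J$, placed in the coordinates
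$(i,i+1)$ of each domino.

When all the blocks are tensor powers of one matrix, the next lemma is essentially
Turyn's construction \cite{Turyn}. We need the freedom to choose them
independently.

\begin{lemma}\label{product}
$S=\sum_\tau M_\tau$ is a matrix of Paley type of order $Q^b$. It is a Cayley matrix
if all the $X_\tau$ are.
\end{lemma}
\begin{proof}
Say that a word $w\in\{0,1\}^b$ {\it fits} $\tau$ if it has $1$ at every single and
$0$ at the first position of every domino. A nonzero word fits exactly one tiling.
Indeed, if $w_i=1$ then a tile must end at $i$. Reading on from $i+1$, we are forced
to lay a single when the next letter is $1$ and a domino when it is $0$, and this
process ends exactly at $i$. The zero word fits only the tilings without singles.
The same assertions hold if we ask instead for $0$ at the second position of every
domino, in which case we say that $w$ {\it fits backwards}.

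The $(x,y)$-entry of $M_\tau$ is $\pm1$ if the word recording the positions where
$x_i\neq y_i$ fits $\tau$, and is $0$ otherwise. Hence $S$ has entries $\pm1$ off
the diagonal, and $0$ on the diagonal by our choice of signs. The number of singles
is always congruent to $b$ modulo $2$, so $S^\top=\sigma^bS$, as required.

Write $\R^F=U_0\oplus U_1$, where $U_0$ consists of the constant vectors and $U_1$
of the vectors with sum zero, and put $U_w=\bigotimes_iU_{w_i}$. A block of length
$j$ acts on $U_1^{\otimes j}$ as $Q^{j/2}$ times an isometry and annihilates the
orthogonal complement. So $M_\tau$ acts on $U_w$ as $Q^{b/2}$ times an isometry if
$w$ fits $\tau$ backwards, and annihilates $U_w$ otherwise. It follows that $S$ acts
as $Q^{b/2}$ times an isometry on each $U_w$ with $w\neq0$. It annihilates the
constant vectors, again by the choice of signs. Thus $SS^\top=Q^bI-J$. The last
assertion is clear.
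\end{proof}

Next we construct blocks of length $2$. For $t\in F$ let $\ell_t=\{(x,tx)\mid x\in F\}$,
and let $\ell_\infty=\{0\}\times F$. Let $E_t$ be the $0$--$1$ matrix indexed by $F^2$
with entry $1$ at $(u,v)$ when $u-v\in\ell_t$. It has rank $Q$ over every field. An
additive character of $F^2$ is an eigenvector of $E_t$, with eigenvalue $Q$ if it
is trivial on $\ell_t$ and $0$ if not. A nontrivial character is trivial on exactly
one of the $Q+1$ lines, and the characters spanning $U_1\otimes U_1$ are those for
which this line has $t\in F^\times$. Consequently
\begin{equation}\label{balanced}
\sum_{t\in F^\times}\varepsilon(t)E_t\quad\text{is a block of length $2$ if }
\varepsilon:F^\times\to\{\pm1\}\text{ has sum }0.
\end{equation}

Let $T$ be a set of representatives for $F^\times/\{\pm1\}$, and for $t\in T$ put
$B_t=E_t-E_{-t}$. These matrices are symmetric, their supports partition the
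support of a block of length $2$, and
\begin{equation}\label{orth}
B_tB_{t'}=0\quad(t\neq t'),\qquad\sum_{t\in T}B_t^2=(QI-J)^{\otimes2}.
\end{equation}
For a permutation $g$ of the index set of a matrix $B$, we write $B^g=gBg^{-1}$.

\begin{lemma}\label{branch}
Let $g\in\Sym(F)\times\Sym(F)$ and let $X_t$, for $t\in T$, be blocks of length $j$.
Then $\sum_{t\in T}B_t^g\otimes X_t$ is a block of length $j+2$. It is a Cayley
matrix if $g\in\GL(a,p)\times\GL(a,p)$ and all the $X_t$ are Cayley matrices.
\end{lemma}
\begin{proof}
Conjugation by $g$ fixes both $(J-I)^{\otimes2}$ and $(QI-J)^{\otimes2}$, so the
$B_t^g$ have the properties just listed for the $B_t$. The defining conditions of a
block follow at once.
\end{proof}

\section{Matrices of small $p$-rank}
We shall make the rank in (\ref{balanced}) small by taking $\varepsilon$ close to a
polynomial of low degree. Such a polynomial cannot have sum $\pm1$, since its sum
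is divisible by $p$, but it can come near enough. By the degree of a function with
values $\pm1$ we mean the degree of its reduction modulo $p$ as a polynomial
function.

\begin{lemma}\label{boolean}
Let $a\geq8$ and $k=\lfloor\sqrt{a+1}\rfloor-1$. There is a function
$\varepsilon:\F_p^a\to\{\pm1\}$ of degree at most $3k(p-1)$ such that
$\sum_x\varepsilon(x)=-p^e$ for an integer $e$ with $1\leq e\leq3k+2$.
\end{lemma}
\begin{proof}
Let $m=a-2k$, so that $k^2\leq m\leq k^2+2k+2$. Put $\theta=p^k$ and
$z=1-\theta^{-1}$. Identify $\F_p^m$ with $\F_\theta^k\times\F_p^{m-k^2}$, and let
$x_0,\ldots,x_{k-1}$ be the coordinates in $\F_\theta$. For $0\leq i<k$, the
function $\lambda_i=\Tr_{\F_\theta/\F_p}(x_0x_1\cdots x_i)$ is a polynomial of degree
at most $k$ on $\F_p^m$. Fixing $x_1,\ldots,x_i$ and letting $x_0$ vary, we see that
for a uniformly random point
\begin{equation*}
\Pr(\lambda_i=0)-\Pr(\lambda_i=1)=\Pr(x_1\cdots x_i=0)=1-z^i.
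\end{equation*}
Consider the function which is $+1$ where $\lambda_i=0$ and $-1$ elsewhere, and the
function which is $-1$ where $\lambda_i=1$ and $+1$ elsewhere. Both have degree at
most $k(p-1)$, and their mean values add up to $2(1-z^i)$. Their negatives give
$-2(1-z^i)$.

For $j\geq1$ we have $\theta^{-j}=(1-z)^j=-\sum_{i=0}^j(-1)^i\binom ji(1-z^i)$, and so
\begin{equation*}
1-\theta^{1-k}=(\theta-1)\sum_{j=1}^{k-1}\theta^{-j}
=\sum_{j=1}^{k-1}\sum_{i=0}^j(-1)^{i+1}\,\frac{\theta-1}{2}\binom ji\cdot2(1-z^i).
\end{equation*}
Hence there is a list of functions $\F_p^m\to\{\pm1\}$, each of degree at most
$k(p-1)$, whose means add up to $1-\theta^{1-k}$. The length of the list is even and
less than $2^k\theta<p^{2k}$. Append the constant function $-1$, and then pairs of
constant functions $+1$ and $-1$, until there are exactly $p^{2k}$ functions. Index
them as $\varepsilon_y$, $y\in\F_p^{2k}$. Their means add up to $-\theta^{1-k}$.

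Now define $\varepsilon(y,x)=\varepsilon_y(x)$. The indicator function of a point of
$\F_p^{2k}$ has degree $2k(p-1)$, so $\varepsilon$ has degree at most $3k(p-1)$. Its
sum is $-p^m\theta^{1-k}=-p^e$, where $e=m-k(k-1)$ lies between $k$ and $3k+2$.
\end{proof}

\begin{lemma}\label{small}
There is a Cayley block $Y$ of the form \eqref{balanced} with
\begin{equation*}
\rank_pY\leq Q\exp\bigl(O(\sqrt a\log a)\bigr)\qquad(a\to\infty).
\end{equation*}
\end{lemma}
\begin{proof}
Identify $F$ with $\F_p^a$, take $\varepsilon$ and $e$ as in Lemma~\ref{boolean}, and
put $d=3k(p-1)$. Consider $Y'=\sum_{t\in F}\varepsilon(t)E_t$. Its entry in row
$(x,y)$ and column $(x',y')$ is $\varepsilon\bigl((y-y')/(x-x')\bigr)$ if $x\neq x'$.
If $x=x'$, the entry is $0$ or $-p^e$, and so vanishes modulo $p$. Thus, modulo $p$,
every column is a function of $(x,y)$ which for each fixed $x$ is a polynomial of
degree at most $d$ in the $a$ coordinates of $y$. Therefore
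$\rank_pY'\leq Q\binom{a+d}{d}$.

The sum of $\varepsilon$ over $F^\times$ is $-p^e\pm1$. Deleting the term with $t=0$
and changing at most $(p^e+1)/2$ signs, we obtain a block $Y$ of the form
(\ref{balanced}). Each of these changes alters the rank by at most $Q$, so
\begin{equation*}
\rank_pY\leq Q\left(\binom{a+d}{d}+\frac{p^e+3}{2}\right).
\end{equation*}
Since $d$ and $e$ are $O(\sqrt a)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{square}]
Let $a=n/2$ and $S=Y+E_0-E_\infty$. This is a signed sum of all $Q+1$ matrices $E_t$,
with equally many signs of each kind. It is symmetric, with entries $0$ on the
diagonal and $\pm1$ elsewhere. Its eigenvalue is $0$ on the trivial character and
$\pm Q$ on every other character. So $S$ is of Paley type, and
$\rank_pS\leq\rank_pY+2Q$. The finitely many small values of $n$ are absorbed in the
constant $c_p$.
\end{proof}

\section{Matrices of large $p$-rank}
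In the next two lemmas $p$ may be any prime. The first is proved by the
supermodularity argument familiar from the theory of Harder--Narasimhan filtrations.

\begin{lemma}\label{average}
Let $\Gamma$ be a finite group, $W$ an irreducible $\F_p\Gamma$-module, and $R$ and
$U$ subspaces of $W$. Then the mean of $\dim(gR\cap U)$ over $g\in\Gamma$ is at most
$\dim R\dim U/\dim W$.
\end{lemma}
\begin{proof}
Fix $R$ and put
\begin{equation*}
\phi(U)=\frac{1}{\abs\Gamma}\sum_{g\in\Gamma}\dim(gR\cap U)-\frac{\dim R}{\dim W}\dim U.
\end{equation*}
Then $\phi$ is $\Gamma$-invariant and
$\phi(U)+\phi(U')\leq\phi(U+U')+\phi(U\cap U')$. So the subspaces at which $\phi$
takes its maximum are closed under sums, and the sum of all of them is a submodule.
It is therefore $0$ or $W$, and $\phi$ vanishes at both.
\end{proof}

Let $\Gamma$ be a group of permutations of a finite set $\Omega$, and let $B$ be an
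integer matrix indexed by $\Omega$. We say that $B$ has a {\it section of type
$(D,h)$} if there are $\F_p\Gamma$-submodules $V_0\subset V$ and $V_0'\subset V'$ of
$\F_p^\Omega$ with the following properties.
\begin{itemize}
\item $V/V_0$ and $V'/V_0'$ are irreducible, of dimension at least $D$.
\item The bilinear form $u^\top Bw$ on $V\times V'$ has rank $h\geq1$, and it
vanishes if $u\in V_0$ or $w\in V_0'$.
\end{itemize}
Every $\Gamma$-conjugate of $B$ then has the same properties.

Suppose that $(B_t)_{t\in T}$ is a family of $\Gamma$-conjugates of $B$. A
{\it labelling} of depth $s$ assigns an element $g(\bt)\in\Gamma$ to each word $\bt$
of length less than $s$ in the alphabet $T$, including the empty word. Given a
labelling, define $B_\bt$ for words of length at most $s$ by
\begin{equation*}
B_\emptyset=1,\qquad B_{(\bt,t)}=B_\bt\otimes B_t^{g(\bt)}.
\end{equation*}
We shall always take $g(\emptyset)=1$.

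\begin{lemma}\label{tree}
Suppose that $B$ has a section of type $(D,h)$, and let $K$ be a positive integer
with $K\leq\abs T$ and $4Kh\leq D$. Then for every $s\geq1$ there are a labelling of
depth $s$ and a set $Z\subseteq T^s$ such that
\begin{equation*}
\rank_p\sum_{\bt\in Z}B_\bt\geq(Kh/2)^{s-1}.
\end{equation*}
\end{lemma}
\begin{proof}
Fix distinct $t_1,\ldots,t_K\in T$. We first show that for any integer matrices
$M_1,\ldots,M_K$ of the same size there are $g_1,\ldots,g_K\in\Gamma$ with
\begin{equation}\label{step}
\sum_{k=1}^K\rank_p\Bigl(\sum_{j=1}^KM_j\otimes B_{t_k}^{g_j}\Bigr)
\geq\frac{Kh}{2}\sum_{j=1}^K\rank_pM_j.
\end{equation}
Choose the $g_j$ independently and uniformly at random, and fix $k$. Let $W$ and
$W'$ be the duals of $V/V_0$ and $V'/V_0'$. The form induced by $B_{t_k}^{g_j}$ is a
tensor $A_j\in W\otimes W'$ of rank $h$. So $A_j\in R_j\otimes R_j'$ for subspaces
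$R_j$ and $R_j'$ of dimension $h$, which are the images under $g_j$ of two fixed
subspaces. Put
\begin{equation*}
U_j=\sum_{i\neq j}R_i,\qquad U_j'=\sum_{i\neq j}R_i',
\end{equation*}
and let $\overline A_j$ be the image of $A_j$ in $(W/U_j)\otimes(W'/U_j')$. Then
\begin{equation*}
\rank\overline A_j\geq h-\dim(R_j\cap U_j)-\dim(R_j'\cap U_j').
\end{equation*}
The spaces $U_j$ and $U_j'$ do not depend on $g_j$ and have dimension at most $Kh$.
By Lemma~\ref{average}, the expected rank of $\overline A_j$ is at least
$h-2Kh^2/D\geq h/2$.

Since $R_j\subseteq U_i$ and $R_j'\subseteq U_i'$ for $i\neq j$, the natural maps
$W\to\bigoplus_iW/U_i$ and $W'\to\bigoplus_iW'/U_i'$ carry $\sum_jM_j\otimes A_j$ to
the block diagonal matrix $\bigoplus_jM_j\otimes\overline A_j$. Restricting a form
and applying linear maps cannot increase rank. So the $k$-th term on the left of
(\ref{step}) is at least $\sum_j\rank_pM_j\cdot\rank\overline A_j$, and its expected
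value is at least $\frac h2\sum_j\rank_pM_j$. Summing over $k$, we see that
(\ref{step}) holds for some choice of the $g_j$.

We now construct, by induction on $s$, a labelling of depth $s$ and disjoint sets
$Z_1,\ldots,Z_K\subseteq T^s$ such that the matrices $M_j=\sum_{\bt\in Z_j}B_\bt$
satisfy
\begin{equation*}
\sum_j\rank_pM_j\geq K(Kh/2)^{s-1}.
\end{equation*}
For $s=1$ take $Z_j=\{t_j\}$. To pass from $s$ to $s+1$, choose $g_1,\ldots,g_K$ as in
(\ref{step}). Label the words in $Z_j$ by $g_j$, and label the other words of length
$s$ arbitrarily. The new $k$-th set consists of the words $(\bt,t_k)$ with
$\bt\in\bigcup_jZ_j$, and the corresponding sum is $\sum_jM_j\otimes B_{t_k}^{g_j}$.
This completes the induction, and one of the sets $Z_j$ serves as $Z$.
\end{proof}

We return to odd $p$ and to the matrices $B_t=E_t-E_{-t}$ indexed by $\Omega=F^2$. We
treat two cases together:
\begin{equation}\label{cases}
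\begin{aligned}
\Gamma&=\Sym(F)\times\Sym(F),&\gamma&=1;\\
\Gamma&=\GL(a,p)\times\GL(a,p),&\gamma&=\gamma_p.
\end{aligned}
\end{equation}
In both cases $B_t$ is conjugate to $B=E_1-E_{-1}$, by the element
$(x,y)\mapsto(x,ty)$ of $\Gamma$.

\begin{lemma}\label{section}
In each case of \eqref{cases}, as $a\to\infty$, the matrix $B$ has a section of type
$(D,h)$ with $D\geq Q^{2\gamma-o(1)}$ and $Q^{1-o(1)}\leq h\leq2Q$.
\end{lemma}
\begin{proof}
The bound $h\leq2Q$ holds for any section, as $\rank_pB\leq2Q$. Identify
$\F_p^\Omega$ with the group algebra $\F_pF\otimes\F_pF$. Let $\m$ be the
augmentation ideal of $\F_pF$, and write $\xi_l$ and $\eta_l$ for the elements of
\S\ref{algebra} in the first and second factors.

Suppose first that $\Gamma=\GL(a,p)\times\GL(a,p)$. Choose positive integers
$i,j,i',j'$, each equal to $\frac{a(p-1)}{4}+O(1)$, such that
\begin{equation*}
i+j+i'+j'=a(p-1),\qquad i+i'\text{ is odd}.
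\end{equation*}
Let $V=\m^i\otimes\m^j$ and $V_0=\m^{i+1}\otimes\m^j+\m^i\otimes\m^{j+1}$, and define
$V'$ and $V_0'$ in the same way from $i'$ and $j'$. The two quotients are outer
tensor products of absolutely irreducible modules, so they are irreducible. By
Lemma~\ref{count}(ii) their dimensions are at least $Q^{2\gamma_p-o(1)}$.

The matrix $B$ represents multiplication by an element $\beta$, and $u^\top Bw$ is
the coefficient of the identity in $\bar u\beta w$, where the bar denotes the map
induced by inversion in the group. Modulo terms of higher degree, the sum of the
elements of $\ell_{\pm1}$ is $\prod_l(\xi_l\pm\eta_l)^{p-1}$. Since
$\binom{p-1}{k}\equiv(-1)^k$, the terms of lowest degree in $\beta$ are
\begin{equation*}
-2\sum_{\abs\kappa\text{ odd}}\xi^{\omega-\kappa}\eta^\kappa,
\end{equation*}
of degree $a(p-1)$. All monomials of degree greater than $2a(p-1)$ vanish. The only
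nonzero monomial of degree $2a(p-1)$ is $\xi^\omega\eta^\omega$, in which the
identity has coefficient $1$. It follows that the form vanishes if $u\in V_0$ or
$w\in V_0'$.

Now let $u=\xi^\alpha\eta^\mu$ and $w=\xi^{\alpha'}\eta^{\mu'}$ have bidegrees $(i,j)$
and $(i',j')$. Only $\kappa=\alpha+\alpha'$ can contribute to $u^\top Bw$, and this
$\kappa$ has odd sum. Therefore $u^\top Bw=-2(-1)^{i+j}$ if
\begin{equation*}
(\alpha+\mu)+(\alpha'+\mu')=\omega,
\end{equation*}
and $u^\top Bw=0$ otherwise. So the matrix of the form consists of constant nonzero
rectangles in disjoint rows and columns, one for each value of $\nu=\alpha+\mu$. Every
$\nu\in\{0,\ldots,p-1\}^a$ with $\abs\nu=i+j$ occurs, since $\nu$ and $\omega-\nu$ can
be split into parts with the required sums. Hence $h=d(a,i+j)\geq Q^{1-o(1)}$.

For $\Gamma=\Sym(F)\times\Sym(F)$, take $V=V'=\m\otimes\m$ and
$V_0=V_0'=\allone\otimes\m+\m\otimes\allone$. The quotient is irreducible of dimension
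$(Q-2)^2$. The symmetric matrix $B$ annihilates $V_0$, because its entries sum to
zero along each coordinate direction. Finally, $\m\otimes\m$ contains the two spaces
used in the first case, so the rank of the form is at least $d(a,i+j)$.
\end{proof}

Put $K=\min(\abs T,\lfloor D/4h\rfloor)$. As $2\gamma>1$, this is positive for large
$a$. Moreover $Kh\geq\min(\abs Th,D/8)$ and $\abs T=\frac{Q-1}{2}$, so
\begin{equation}\label{gain}
Kh/2\geq Q^{2\gamma-o(1)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
We use the first case of (\ref{cases}) for (i) and the second for (ii). In the second
case every matrix constructed below is a Cayley matrix. We may assume
$\epsilon<\frac12$. Put $\delta=\epsilon/4$ and let $b\geq8/\epsilon$. By
Lemma~\ref{small} and (\ref{gain}), for all sufficiently large $a$ we have
\begin{equation*}
Q^\delta\geq2,\qquad\rank_pY\leq Q^{1+\delta},\qquad Kh/2\geq Q^{2\gamma-2\delta}.
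\end{equation*}
Let $s=\lfloor b/2\rfloor$ and $q=Q^b$. We shall find a sequence of matrices of Paley
type which begins with small rank, moves in small steps, and reaches large rank.

For a tiling $\tau$ with at least one domino and with $j$ singles, let $X_\tau$ be
$Y^{\otimes\lfloor j/2\rfloor}$, tensored with $C$ if $j$ is odd. When $j=0$ we choose
signs as required in Lemma~\ref{product}. For the tiling with no dominoes use an
arbitrary block $X$ of length $2s$, tensored with $C$ if $b$ is odd. Denote the
resulting matrix of Paley type by $S(X)$. For any two blocks $X$ and $X'$,
\begin{equation}\label{difference}
\rank_p(X-X')\leq\rank_p\bigl(S(X)-S(X')\bigr)\leq Q\rank_p(X-X').
\end{equation}

We begin with $X=Y^{\otimes s}$. Since $I\otimes J$ has rank $Q$, every $M_\tau$ has
$p$-rank at most $Q^{1+(1+\delta)b/2}$. There are at most $2^b\leq Q^{\delta b}$
tilings, so
\begin{equation*}
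\rank_pS(Y^{\otimes s})\leq q^{1/2+3\delta/2+1/b}\leq q^{1/2+\epsilon}.
\end{equation*}

Next take a labelling of depth $s$ and a set $Z$ as in Lemma~\ref{tree}. Call a set
$\mathcal L$ of words of length at most $s$ {\it complete} if each word in $T^s$ has
exactly one prefix in $\mathcal L$. By repeated use of Lemma~\ref{branch},
\begin{equation*}
\sum_{\bt\in\mathcal L}\pm B_\bt\otimes Y^{\otimes(s-\abs\bt)}
\end{equation*}
is a block for every complete $\mathcal L$ and every choice of signs, where $\abs\bt$
is the length of $\bt$. Start with $\mathcal L=\{\emptyset\}$ and all signs positive.
At each step replace one word $\bt$ of length $m<s$ by its $\abs T$ extensions
$(\bt,t)$. This changes the block by
\begin{equation*}
B_\bt\otimes\Bigl(\sum_{t\in T}B_t^{g(\bt)}-Y\Bigr)\otimes Y^{\otimes(s-m-1)},
\end{equation*}
whose $p$-rank is at most $(2Q)^mQ^2Q^{(1+\delta)(s-m-1)}\leq Q^{2+(1+\delta)s}$.
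Eventually we reach $X_+=\sum_{\bt\in T^s}B_\bt$. Then we change the signs of the terms
with $\bt\in Z$, one at a time. Each change has $p$-rank at most
$(2Q)^s\leq Q^{(1+\delta)s}$, and we arrive at
\begin{equation*}
X_-=X_+-2\sum_{\bt\in Z}B_\bt.
\end{equation*}

By (\ref{difference}), at every step of this sequence $\rank_pS(X)$ changes by at most
$q^{1/2+\delta/2+3/b}\leq q^{1/2+\epsilon}$. By (\ref{difference}) and
Lemma~\ref{tree}, at least one of $S(X_+)$ and $S(X_-)$ has $p$-rank at least
\begin{equation*}
\tfrac12(Kh/2)^{s-1}\geq\tfrac12Q^{(\gamma-\delta)(b-3)}
\geq q^{\gamma-\delta-4/b}\geq q^{\gamma-\epsilon}.
\end{equation*}
Hence every $R$ between $0$ and $q^{\gamma-\epsilon}$ lies within $q^{1/2+\epsilon}$ of
the $p$-rank of some member of the sequence.
\end{proof}

\section{Bent functions and Hadamard matrices of order $4^m$}
Now let $p=2$ and let $n$ be even. Call a Hadamard matrix $H$ of order $2^n$
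{\it admissible} if it is symmetric, with diagonal entries $1$ and row sums $2^{n/2}$.
Then $A=\frac12(J-H)$ is the adjacency matrix of a strongly regular graph with
parameters
\begin{equation}\label{params}
(2^n,\ 2^{n-1}-2^{n/2-1},\ 2^{n-2}-2^{n/2-1},\ 2^{n-2}-2^{n/2-1}).
\end{equation}
If $H$ is a Cayley matrix, then $A=(f(x+y))$ for a bent function $f$ on $\F_2^n$. The
{\it rank} of a bent function $f$ is the $2$-rank of the matrix $(f(x+y))$.

The product construction of \cite{ABH} gives graphs with parameters (\ref{params}) and
many different $2$-ranks, all bounded by a multiple of $n$. In \cite{WFQ} there is a
general upper bound for the ranks of bent functions, which grows like
$2^{\gamma_2n}$, together with bounds for the Maiorana--McFarland and Desarguesian
partial spread classes, which grow like $2^{n/2}$ and $2^{3n/4}$. We show that the
general bound has the correct exponent.

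\begin{theorem}
Let $n\to\infty$ through even values.
\begin{enumerate}
\item[(i)] The largest $2$-rank of a strongly regular graph with parameters
\eqref{params} is $2^{(1-o(1))n}$.
\item[(ii)] The largest rank of a bent function in $n$ variables is
$2^{(\gamma_2+o(1))n}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $n\geq4$, a bent function has degree at most $n/2$ by Rothaus \cite{Rothaus}. This
says that it lies in $\m^{n/2}$ as an element of the group algebra, and then
(\ref{clp}) bounds its rank by $2\cdot2^{\gamma_2n}$. It remains to prove the lower
bounds.

Let $Q=2^a$ and $F=\F_Q$, and define $E_t$ as before. Let $T$ be a set of
representatives for $F/\{0,1\}$, and put $B_t=E_t-E_{t+1}$. For (i) take
$\Gamma=\Sym(F^2)$ and $\gamma=1$. For (ii) take $\Gamma=\GL(2a,2)$ and
$\gamma=\gamma_2$. As $\GL(2a,2)$ is transitive on ordered pairs of complementary
subspaces of dimension $a$, each $B_t$ is $\Gamma$-conjugate to $B=E_0-E_\infty$.

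Let $\m$ be the augmentation ideal of the group algebra of $F^2$, and let
$i=\lfloor a/2\rfloor$. Modulo $2$, the matrix $B$ is multiplication by
$\xi^\omega+\eta^\omega\in\m^a$. In case (ii) it therefore induces a form on the
irreducible modules $\m^i/\m^{i+1}$ and $\m^{a-i}/\m^{a-i+1}$, whose dimensions are at
least $\binom{2a}{i}=Q^{2\gamma_2-o(1)}$. On the monomials $\xi^\alpha$ and
$\xi^{\alpha'}$, with $\abs\alpha=i$ and $\abs{\alpha'}=a-i$, this form is $1$ if
$\alpha+\alpha'=\omega$ and $0$ otherwise. So its rank is at least
$\binom ai=Q^{1-o(1)}$. In case (i), $B$ induces a form of at least this rank on the
irreducible module $\m/\F_2\allone$, of dimension $Q^2-2$. In both cases $B$ has a
section as in Lemma~\ref{section}, and (\ref{gain}) holds. Take a labelling of depth
$s$ and a set $Z$ as in Lemma~\ref{tree}.

The symmetric matrices $E_\infty$ and $B_t$, $t\in T$, have supports which partition
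$F^2\times F^2$. The product of any two different ones is zero, and their squares add
up to $Q^2I$. In particular $H_0=E_\infty+\sum_tB_t$ is admissible. Choose signs
$H_\bt=\pm1$ for the words of length $s$, and for a word of length $m<s$ define
\begin{equation*}
H_\bt=E_\infty^{g(\bt)}\otimes H_0^{\otimes(s-m-1)}
+\sum_{t\in T}B_t^{g(\bt)}\otimes H_{(\bt,t)}.
\end{equation*}
By downward induction on $m$, these are symmetric Hadamard matrices. They are
admissible, since the $B_t$ have zero diagonal and zero row sums. In case (ii) they are
Cayley matrices.

Changing the signs of the words in $Z$ changes $A=\frac12(J-H_\emptyset)$ by
$\sum_{\bt\in Z}B_\bt$ modulo $2$. So for one of the two choices of signs
\begin{equation*}
\rank_2A\geq\tfrac12(Kh/2)^{s-1}.
\end{equation*}
Given $\epsilon>0$, we may fix $a$ so large that $Kh/2\geq Q^{2\gamma-\epsilon}$. Write
$n=2as+n'$ with $0\leq n'<2a$, and tensor $H_\emptyset$ with an admissible Cayley matrix
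of order $2^{n'}$, such as a tensor power of $((-1)^{(x_1+y_1)(x_2+y_2)})$. The new
adjacency matrix contains $A$ as a principal submatrix, so for large $n$ its $2$-rank is
at least $2^{(\gamma-\epsilon)n}$.
\end{proof}

\begin{remark}
Theorem~\ref{main} does not cover $q=p^n$ with $n$ prime, and we do not know whether
the least $p$-rank is $q^{1/2+o(1)}$ in that case. For $p=3$ the Peisert graphs have
rank $2\sqrt q-2$, within a factor $\sqrt2$ of the bound in Theorem~\ref{bounds}. For
$p\geq5$ we do not know whether the rank can be $O(\sqrt q)$. We have also not
determined the multiplicities of the higher elementary divisors for the graphs
constructed here.
\end{remark}

\end{document}
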